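\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\bT{\mathbb T}
\def\cR{\mathcal R}
\def\cP{\mathcal P}
\def\cY{\mathcal Y}
\def\cS{\mathscr S}
\def\ooS{\mathring{\mathscr S}}
\def\tS{\tilde{\mathscr S}}
\def\tY{\tilde{\mathcal Y}}
\def\sX{\mathfrak X}
\def\D{\Delta}
\def\oD{{\mathring\Delta}}
\def\La{\Lambda}
\def\SM{(\Sigma,\mathcal P)}
\def\Ybl{\mathcal Y^{\mathrm{bl}}}
\def\bk{\mathbf k}
\def\bl{\mathbf l}
\def\bm{\mathbf m}
\def\bn{\mathbf n}
\def\bw{\mathbf w}
\def\ve{\varepsilon}
\def\ga{\gamma}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The quantum trace, one crossing at a time]{The quantum trace map from Muller's skein algebra, one crossing at a time}
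\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e proved that the quantum trace map of Bonahon and Wong is Muller's embedding of the skein algebra, up to a monomial change of variables. We give a short direct proof. We multiply a link diagram by the edges it crosses, resolve one crossing for each factor, and read off the Bonahon--Wong state sum. The argument needs no flips, no special generators and no stated skein algebras. It also proves that the quantum trace of links exists.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two embeddings of the skein algebra}
Let $\SM$ be a marked surface with a triangulation $\D$, and let $\ooS$ be the Kauffman bracket skein algebra of $\Sigma$. There are two standard ways to write elements of $\ooS$ as non-commutative Laurent polynomials. The quantum trace $\tr_q^\D:\ooS\to\Ybl(\D)$ of Bonahon and Wong \cite{BW} uses shear coordinates and is defined by a state sum. The embedding $\varphi_\D$ of Muller \cite{Mu} uses Penner coordinates and is defined by inverting the edges of $\D$ in a larger skein algebra $\cS$. L\^e \cite{Le1} joined the two targets by a monomial embedding $\psi$, the shear-to-skein map:
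\[
\ooS\xrightarrow{\ \varphi_\D\ }\sX(\D)\xleftarrow{\ \psi\ }\Ybl(\D).
\]
Our purpose is to give a simpler proof of his main theorem.

\begin{thm}[L\^e]\label{thm.1}
One has $\varphi_\D(\ooS)\subset\psi(\Ybl(\D))$, and the injective algebra homomorphism $\psi^{-1}\circ\varphi_\D$ is the quantum trace $\tr_q^\D$.
\end{thm}

\subsection{Earlier proofs}
In \cite{Le1} the two maps are compared on knots that meet every edge at most once. Three further results carry this to all of $\ooS$: such knots generate the algebra when $\D$ is allowed to vary, $\psi$ intertwines the coordinate changes attached to flips, and the quantum trace is natural under flips.

The shortest later argument known to us is that of L\^e and Yu \cite{LY}; see also Ishibashi and Karuo \cite{IK}. It places $\cS$ inside the stated skein algebra, where the edges have monomial traces, and reduces the comparison to identities between matrices. That last step is brief. Its input is that the quantum trace is a well-defined algebra homomorphism on stated tangles. This takes either the invariance calculations of \cite{BW}, or the splitting theorem and the presentation of the triangle algebra in \cite{Le2}.

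\subsection{A proof by cutting}
The proof below has none of these inputs. Call a link diagram \emph{layered} if its pieces in each triangle are corner arcs stacked one above another, and the stacking orders agree across the edges. On such a diagram the state sum is an explicit sum of monomials. We make three observations.
\begin{enumerate}
\item Layered diagrams span $\ooS$ (Lemma \ref{r.span}).
\item Lay an edge over a layered diagram and resolve \emph{only} its crossing with the highest strand. This cuts that strand in two ways, which are the two values of a state. Repeating the move cuts all strands (Lemma \ref{r.cut}).
\item Each resulting arc is zero or slides onto a side of its triangle. The slide costs one factor $q^{\pm1}$ for each lower strand ending on that side (Lemma \ref{r.slide}).
\end{enumerate}
Adding the exponents gives the state sum. From \cite{BW} we take only the formula that says which map $\tr_q^\D$ is, and from \cite{Mu} only the algebra $\cS$ and the map $\varphi_\D$ that occur in the statement. So the existence of the quantum trace on $\ooS$, which both earlier proofs assume, comes out as a conclusion.

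Several ideas here are borrowed. Lowering the intersection number with an edge by multiplying by that edge is Muller's method \cite[Section 4]{Mu}. For a knot meeting each edge at most once, our calculation reduces to L\^e's \cite[Section 5]{Le1}. At the end of \cite[Section 7]{Le1} he remarks, without details, that it extends to knots meeting some edge exactly once. Compatible stacking orders were used by Cho, Kim, Kim and Oh \cite{CKKO}, who proved that simple closed curves admit them. We avoid that harder theorem by allowing crossings. What we add is the use of layered diagrams as a spanning set, together with the exact formulas in (2) and (3) for arbitrary intersection numbers.

\subsection{The quantum Teichm\"uller space}
Let $\tY^{(2)}(\D)$ be the skew field of the Chekhov--Fock algebra and $\tS$ that of $\cS$. The maps $\psi$ and $\varphi_\D$ give an embedding $\tilde\psi_\D:\tY^{(2)}(\D)\to\tS$.

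\begin{thm}[L\^e]\label{thm.2}
The image of $\tilde\psi_\D$ is the same for all $\D$, and $\tilde\psi_\D^{-1}\circ\tilde\psi_{\D'}$ is the Chekhov--Fock coordinate change $\Theta_{\D\D'}$.
\end{thm}

In \cite{Le1}, this result and its square root version are steps towards Theorem \ref{thm.1}. We do not use them, and include proofs in an appendix only for completeness.

\subsection{Punctured surfaces}
A surface with interior marked points and a triangulation $\La$ becomes a marked surface when each interior point is opened into a boundary loop. Extend $\La$ to a triangulation $\D$ of the new surface. Setting the new loops equal to zero turns $\varphi_\D$ into a map $\bar\varphi_\D$, and $\psi$ induces a map $\bar\psi$ on $\Ybl(\La)$.

\begin{thm}[L\^e]\label{thm.3}
The maps $\bar\varphi_\D$ and $\bar\psi$ are algebra homomorphisms, $\bar\psi$ is injective, $\bar\varphi_\D(\ooS)\subset\bar\psi(\Ybl(\La))$, and $\bar\psi^{-1}\circ\bar\varphi_\D=\tr_q^\La$.
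\end{thm}

This follows from the same formula by discarding terms. As in \cite[Section 8]{Le1}, the surface may have boundary and $\La$ may have self-folded triangles.

\subsection{Organization of the paper}
Sections \ref{sec.surf} and \ref{sec.skein} define the objects in Theorem \ref{thm.1}. Section \ref{sec.trace} introduces layered diagrams and their state sums. Theorems \ref{thm.1} and \ref{thm.3} are proved in Sections \ref{sec.main} and \ref{sec.punct}.

\section{Quantum tori of triangulated surfaces}\label{sec.surf}

We keep the conventions of \cite{Le1}. The ground ring is $\cR=\BZ[q^{\pm1/8}]$. Vectors are rows, $\dag$ is the transpose, $\bk\cdot\bl=\bk\bl^\dag$, and $\delta_a$ is the basis vector with index $a$.

\subsection{Quantum torus}
Let $A$ be an antisymmetric integer matrix with index set $I$, and let $u$ be an integer power of $q^{1/4}$. The quantum torus $\bT(A,u,x)$ is the $\cR$-algebra with basis $\{x^\bk\mid\bk\in\BZ^I\}$ and product
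\begin{equation}\label{eq.torus}
x^\bk x^\bl=u^{\frac12\bk A\bl^\dag}\,x^{\bk+\bl}.
\end{equation}
We write $x_a=x^{\delta_a}$.

\subsection{Triangulation and face matrix}
A \emph{generalized marked surface} $\SM$ is a compact connected oriented surface with a finite subset $\cP$. It is a \emph{marked surface} if $\cP\subset\partial\Sigma$. Let $\D$ be the set of edges of a triangulation with vertex set $\cP$, and let $\oD$ be the set of inner edges. We regard $\BZ^\oD$ as a subset of $\BZ^\D$, extending by zero.

We view each triangle as it is before gluing, so it has three distinct sides and three distinct corners. A function on edges gives a function on sides. Orient the sides of each triangle counterclockwise, so that every side has a \emph{head} and a \emph{tail}. The two sides that form an inner edge have opposite orientations. In a marked surface the sides of a triangle are three different edges, because gluing two of them would create an interior vertex.

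For a triangle $\tau$ with sides $a,b,c$ in counterclockwise order, let $Q_\tau$ be the antisymmetric matrix with $Q_\tau(a,b)=Q_\tau(b,c)=Q_\tau(c,a)=1$. Thus $\delta_aQ_\tau=\delta_b-\delta_c$. The \emph{face matrix} $Q$ is given by
\[
\bk Q\bl^\dag=\sum_\tau\bk Q_\tau\bl^\dag\qquad(\bk,\bl\in\BZ^\D).
\]
Let $H$ and $\mathring Q$ be its $\oD\times\D$ and $\oD\times\oD$ submatrices, and put $\cY(\D)=\bT(\mathring Q,q^{-1},y)$. A vector $\bk\in\BZ^\oD$ is \emph{balanced} if its sum over the sides of each triangle is even. The $y^\bk$ with $\bk$ balanced span the subalgebra $\Ybl(\D)$.

\subsection{Vertex matrix}
Now let $\SM$ be a marked surface. A \emph{ray} is the germ of an arc at a marked point. For rays at the same point, put $\la r,r'\ra=1$ if $r$ is reached from $r'$ by turning clockwise inside $\Sigma$, and $\la r,r'\ra=-1$ if by turning counterclockwise. Equal rays, and rays at different points, pair to $0$. Extend the pairing bilinearly. Inside $\la\ ,\ \ra$, a collection of curves stands for the sum of its rays.

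Let $a^+$ and $a^-$ be the rays of a side $a$ at its head and its tail. Draw $a$ horizontally with its triangle above it, so that the head is on the right. Then one sees that
\begin{equation}\label{eq.sign}
\la r,a^\pm\ra=\pm1\quad\text{for every other ray $r$ in the corner of the triangle at $a^\pm$.}
\end{equation}

The \emph{vertex matrix} is $P(a,b)=\la a,b\ra$ for $a,b\in\D$. Put $\sX(\D)=\bT(P,q,X)$. It is a subalgebra of $\bT(P,q^{1/4},x)$ through $X^\bk=x^{2\bk}$.

\subsection{Shear-to-skein map}\label{sec.psi}
The definition of $\psi$ rests on the following duality \cite[Proposition 7.8]{Mu}. We include a proof.

\begin{lemma}\label{r.dual}
For $\bn\in\BZ^\D$ and $\bk\in\BZ^\oD$ one has $\bn P(\bk H)^\dag=-4\,\bn\cdot\bk$.
\end{lemma}

\begin{proof}
Take $\bn=\delta_f$ and $\bk=\delta_a$, and let $a,b,c$ be the counterclockwise sides of a triangle at $a$. No ray of an edge lies between $a^+$ and $b^-$, so \eqref{eq.sign} gives $\la f,b^--a^+\ra=-\delta_f(a)-\delta_f(b)$. The same holds cyclically. From
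\[
b^++b^--c^+-c^-=(b^--a^+)-(c^--b^+)+(a^--c^+)+(a^+-a^-)
\]
we get $P(f,b)-P(f,c)=-2\delta_f(a)+\la f,a^+-a^-\ra$. Add the same identity for the other triangle at $a$. The last terms cancel, since head and tail are exchanged there.
\end{proof}

Define $\psi(y^\bk)=x^{\bk H}$. By the lemma, $\bk\mapsto\bk H$ is injective and $HPH^\dag=-4\mathring Q$. Hence $\psi$ is an injective algebra homomorphism. If $\bk$ is balanced, each triangle with side $c$ contributes $\bk(b)-\bk(a)\equiv\bk(c)\pmod 2$ to $(\bk H)(c)$. Either there are two such triangles or $\bk(c)=0$, so $\bk H$ is even. Thus $\psi(\Ybl(\D))\subset\sX(\D)$.

\section{Skein algebra of marked surfaces}\label{sec.skein}

A \emph{diagram} on a marked surface consists of closed curves and arcs with ends in $\cP$. They are in general position, have distinct rays, and carry over/under information at the crossings. A diagram determines an element of Muller's skein algebra $\cS$, invariant under isotopy and denoted by the same letter. Here the ends at each marked point are simultaneous in the sense of \cite{Mu}; this is the reflection invariant normalization of \cite{Le1}. The following rules come from the definition of $\cS$ \cite[Section 3]{Mu}.
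\begin{itemize}
\item[(S1)] A crossing equals $q$ times the smoothing in which the under-strand turns right, plus $q^{-1}$ times the one in which it turns left. A trivial loop equals $-q^2-q^{-2}$.
\item[(S2)] An embedded arc that bounds a monogon equals $0$.
\item[(S3)] One has $DD'=q^{\frac12\la D,D'\ra}\,D\cup D'$, where $D\cup D'$ is the diagram with $D$ laid over $D'$.
\end{itemize}
Diagrams without arcs are \emph{link diagrams}. They span a subalgebra, which is the Kauffman bracket skein algebra $\ooS$. For a generalized marked surface, $\ooS$ means the Kauffman bracket skein algebra of $\Sigma\setminus\cP$.

\begin{theorem}[Muller {\cite[Section 6]{Mu}}]\label{r.Muller}
For each triangulation $\D$ of a marked surface there is a unique injective algebra homomorphism $\varphi_\D:\cS\to\sX(\D)$ with $\varphi_\D(e)=X_e$ for all $e\in\D$. It identifies $\sX(\D)$ with the Ore localization of $\cS$ at the edges.
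\end{theorem}

\section{Layered diagrams and the quantum trace map}\label{sec.trace}

In this section $\SM$ is a generalized marked surface with a triangulation $\D$. Link diagrams are transverse to the edges and have no crossings on them.

\subsection{Layered diagrams}
A \emph{corner arc} is an embedded arc in a triangle joining two different sides. A link diagram $D$ is \emph{layered} if the edges cut it into corner arcs, and the arcs of each triangle are given a linear order $\succ$, read ``higher than'', such that
\begin{itemize}
\item at each crossing the higher arc passes over the lower one;
\item for each inner edge $e$, the two sides of $e$ induce the same order on $D\cap e$.
\end{itemize}
We write $\succ$ for the order on $D\cap e$ too. Thus $\ga\succ\ga'$ always refers to arcs in one triangle, and $z\succ z'$ to points on one edge. The empty diagram is layered.

\begin{lemma}\label{r.span}
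Layered diagrams span $\ooS$ over $\cR$.
\end{lemma}

\begin{proof}
We show that a link diagram $\alpha$ lies in their span, by the usual induction on the number $N$ of its points on the edges. By (S1) we may assume that $\alpha$ has no crossings and no loop inside a triangle. If some arc returns to the side it started from, an innermost such arc can be pushed across that side, which lowers $N$. So assume that $\alpha$ consists of corner arcs.

Order the arcs of each triangle arbitrarily. For each inner edge $e$, take a thin strip along one side of $e$. Replace the parallel strands that cross the strip by a braid, so that for every $j$ the $j$th highest end from this side meets the $j$th highest end from the other side. At the new crossings let the higher arc pass over. The result $D$ is layered.

Resolve all crossings of $D$. At each one, one smoothing lets the two strands continue across the strip, and the other turns them back. Choosing the first everywhere gives $\alpha$ times a power of $q$. In every other term some crossing is turned back. A parallel copy of $e$ through the site of that crossing meets the resolved diagram in two fewer points than $e$ does, so an isotopy lowers $N$. These terms lie in the span by induction, and therefore so does $\alpha$.
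\end{proof}

\subsection{States}
A \emph{state} $s$ of a layered diagram $D$ assigns $\pm1$ to each point of $D$ on an edge. Consider an arc $\ga$ in a triangle with counterclockwise sides $a,b,c$, named so that $\ga$ joins $a$ and $b$. Let $s_a,s_b$ be the values of $s$ at its ends, and put
\[
\bn_\ga=\delta_a+\delta_b,\qquad \bk_\ga=s_a\delta_a+s_b\delta_b .
\]
The arc is \emph{forbidden} if $(s_a,s_b)=(1,-1)$, and $s$ is \emph{admissible} if no arc is forbidden. Define
\begin{equation}\label{eq.u}
\bk_s(e)=\sum_{z\in D\cap e}s(z),\qquad
u(s)=-\frac12\sum_\tau\ \sum_{\ga\succ\ga'\text{ in }\tau}\bk_\ga Q_\tau\bk_{\ga'}^\dag,
\end{equation}
and
\begin{equation}\label{eq.T}
T_\D(D)=\sum_{s\text{ admissible}}q^{u(s)}\,y^{\bk_s}.
\end{equation}
Each $s_a+s_b$ is even, so $\bk_s$ is balanced and $T_\D(D)\in\Ybl(\D)$.

\subsection{Quantum trace of a layered diagram}
Embed $\cY(\D)$ in $\bigotimes_\tau\bT(Q_\tau,q^{-1},y)$ by $y^\bk\mapsto\bigotimes_\tau y^{\bk|_\tau}$. In the normalization of \cite{Le1}, the quantum trace is the $\cR$-linear map computed by the following rules \cite[Theorem 11]{BW}.
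\begin{itemize}
\item Suppose a vertically framed link in $\Sigma\times(-1,1)$ crosses each wall $e\times(-1,1)$ transversally and at distinct heights. Its trace is the sum, over all states, of the tensor product of the traces of its pieces over the triangles.
\item Over a triangle, the trace of a stack is the product of the traces of its layers, taken from top to bottom.
\item The trace of a corner arc $\ga$ is $0$ if $\ga$ is forbidden, and $y^{\bk_\ga}$ otherwise.
\end{itemize}
A layered diagram lifts to a link that is a stack of corner arcs over every triangle. Indeed, give the arcs of each triangle, and the points of each edge, heights in the prescribed order, and connect them by short ramps. The rules and \eqref{eq.torus} then say that
\begin{equation}\label{eq.BW}
\tr_q^\D(D)=T_\D(D)\quad\text{for every layered diagram }D.
\end{equation}
This is the only property of $\tr_q^\D$ used in the proofs of Theorems \ref{thm.1} and \ref{thm.3}.

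\section{Image of layered diagrams under $\varphi_\D$}\label{sec.main}

In this section $\SM$ is a marked surface, and we identify $\cS$ with its image in $\sX(\D)$. Fix a layered diagram $D$ and put $\bn(e)=|D\cap e|$.

\begin{theorem}\label{r.main}
One has $\varphi_\D(D)=\sum_{s\text{ admissible}}q^{u(s)}\,x^{\bk_sH}$.
\end{theorem}

\subsection{Cutting}
List the points of $D$ on the edges as $z_1,\dots,z_N$, so that on each edge the higher points come first. Let $e_i$ be the edge through $z_i$. Given a state $s$, do the following for $i=1,\dots,N$ in turn. Cut the strand at $z_i$. In each of the two adjacent triangles, prolong the loose end by a \emph{track} that runs along the side $e_i$, to its head if $s(z_i)=1$ and to its tail if $s(z_i)=-1$. Draw the track very near $e_i$, nearer than all earlier tracks. The only strands it meets go through lower points of $e_i$, and we let it pass over them; see Figure \ref{fig.cut}. Call the final diagram $D_s$.

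\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[dashed] (0,0)--(6,0);
\fill (0,0) circle (2.5pt); \fill (6,0) circle (2.5pt);
\draw[thick] (2,-1.4)--(2,1.4); \draw[thick] (4,-1.4)--(4,1.4);
\node[above left] at (2,0) {$z$}; \node[above left] at (4,0) {$z'$};
\node[above] at (5.2,0) {$e$};
\draw[->] (6.6,0)--(7.6,0);
\begin{scope}[xshift=8.2cm]
\draw[dashed] (0,0)--(6,0);
\fill (0,0) circle (2.5pt); \fill (6,0) circle (2.5pt);
\draw[thick,rounded corners=3pt] (2,1.4)--(2,0.85)--(4.8,0.85)--(6,0);
\draw[thick] (4,1.4)--(4,1.0);
\draw[thick,rounded corners=3pt] (4,0.7)--(4,0.35)--(4.8,0.35)--(6,0);
\draw[thick,rounded corners=3pt] (2,-1.4)--(2,-0.85)--(1.2,-0.85)--(0,0);
\draw[thick,rounded corners=3pt] (4,-1.4)--(4,-0.35)--(1.2,-0.35)--(0,0);
\end{scope}
\end{tikzpicture}
\caption{Cutting at two points $z\succ z'$ with $s(z)=s(z')=1$.}\label{fig.cut}
\end{figure}

\begin{lemma}\label{r.cut}
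With the sum taken over all states,
\[
X^\bn D=\sum_s q^{-\sum_{z\succeq z'}s(z)}\,D_s .
\]
\end{lemma}

\begin{proof}
Let $D^i$ be the diagram after $i$ cuts; it depends on $s(z_1),\dots,s(z_i)$. Lay $e_i$ over $D^{i-1}$ and apply (S1) at $z_i$ only. In either smoothing the two halves of $e_i$, pushed slightly aside, are the two new tracks. A strand leaving a triangle has the head of the side on its left. Therefore
\[
e_i\cup D^{i-1}=\sum_{s(z_i)=\pm1}q^{-s(z_i)}D^i .
\]
The two rays created at $z_j$ lie next to the two rays of $e_j$. So for $j<i$ they contribute $P(e_i,e_j)$ to $\la e_i,D^{i-1}\ra$ when $e_j\ne e_i$. When $e_j=e_i$ they contribute $-2s(z_j)$, by \eqref{eq.sign}. (If $e_i$ is a loop, the two additional terms cancel.) Now (S3) gives
\[
X_{e_i}D^{i-1}=q^{\frac12\sum_{j<i}P(e_i,e_j)}\sum_{s(z_i)=\pm1}q^{-\sum_{z\succeq z_i}s(z)}\,D^i .
\]
Apply this for $i=1,\dots,N$, and use $X_{e_N}\cdots X_{e_1}=q^{\frac12\sum_{1\le j<i\le N}P(e_i,e_j)}X^\bn$.
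\end{proof}

\subsection{Sliding}
For an arc $\ga$ of $D$ in a triangle $\tau$, let $\ga_s$ be $\ga$ together with its two tracks. It is an embedded arc in $\tau$ with ends at the vertices. Since $D$ is layered, $\ga_s$ passes over $\ga'_s$ at every crossing whenever $\ga\succ\ga'$.

Name the sides $a,b,c$ as in the definition of $\bk_\ga$. If $\ga$ is forbidden, both tracks end in the corner between $a$ and $b$, and $\ga_s=0$ by (S2). Otherwise $\ga_s$ is isotopic to a side $\bar\ga$ of $\tau$:
\[
\begin{array}{c|ccc}
(s_a,s_b)&(1,1)&(-1,-1)&(-1,1)\\ \hline
\bar\ga&b&a&c\\
\bk_\ga Q_\tau&\delta_b-\delta_a&\delta_a-\delta_b&2\delta_c-\delta_a-\delta_b
\end{array}
\]
In all three cases
\begin{equation}\label{eq.side}
2\delta_{\bar\ga}=\bn_\ga+\bk_\ga Q_\tau .
\end{equation}

\begin{lemma}\label{r.slide}
If $s$ is not admissible, then $D_s=0$. If $s$ is admissible, then
\[
D_s=q^{-\sum_{\ga\succ\ga'}\bk_{\ga'}(\bar\ga)}\,X^\bm,\qquad\text{where }\bm=\sum_\ga\delta_{\bar\ga}.
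\]
\end{lemma}

\begin{proof}
List all the arcs so that in each triangle the higher ones come first. By (S3),
\[
D_s=q^{-\frac12\sum\la\ga_s,\ga'_s\ra}\prod_\ga\ga_s,
\]
where the product follows the list and the sum is over pairs with $\ga$ before $\ga'$. This is zero if some arc is forbidden. Otherwise the product is $\prod X_{\bar\ga}=q^{\frac12\sum P(\bar\ga,\bar\ga')}X^\bm$. The arcs $\bar\ga$ and $\ga'_s$ do not cross, so by (S3) they commute up to the factor $q^{\la\bar\ga,\ga'_s\ra}$. As $\ga'_s=X_{\bar\ga'}$, this shows $P(\bar\ga,\bar\ga')=\la\bar\ga,\ga'_s\ra$. It remains to prove that, for $\ga$ before $\ga'$,
\begin{equation}\label{eq.slide}
\la\bar\ga,\ga'_s\ra-\la\ga_s,\ga'_s\ra=
\begin{cases}-2\,\bk_{\ga'}(\bar\ga)&\text{if }\ga\succ\ga',\\ 0&\text{if $\ga,\ga'$ lie in different triangles.}\end{cases}
\end{equation}

The arc $\ga_s$ has one ray in the corner at each end of $\bar\ga$. Rotate these two rays, inside their corners, onto $\bar\ga$. The pairing changes only when one of them passes a ray of $\ga'_s$, which requires $\ga'$ to lie in the same triangle. Then $\ga\succ\ga'$, and lower tracks are nearer to their sides. So a ray of $\ga'_s$ is passed exactly when its track runs along $\bar\ga$. If $\ga'$ has no end on $\bar\ga$, both sides of \eqref{eq.slide} are zero. If it has one, with state $\ve=\bk_{\ga'}(\bar\ga)$, then by \eqref{eq.sign} one term of the pairing changes from $\ve$ to $-\ve$.
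\end{proof}

\subsection{Proofs of Theorems \ref{r.main} and \ref{thm.1}}

\begin{proof}[Proof of Theorem \ref{r.main}]
Let $s$ be admissible. Summing \eqref{eq.side} over all arcs gives $2\bm=2\bn+\bk_sH$. By \eqref{eq.torus} and Lemma \ref{r.dual},
\[
X^\bm=q^{\bn\cdot\bk_s}X^\bn\,x^{\bk_sH}.
\]
Insert this and Lemma \ref{r.slide} into Lemma \ref{r.cut}, and cancel $X^\bn$. The state $s$ contributes $x^{\bk_sH}$ times $q$ to the power
\[
\Big(\bn\cdot\bk_s-\sum_{z\succeq z'}s(z)\Big)-\sum_{\ga\succ\ga'}\bk_{\ga'}(\bar\ga).
\]
Here $\bn\cdot\bk_s$ is the sum of $s(z)$ over all ordered pairs $(z,z')$ on a common edge, so the bracket equals $\sum_{z\succ z'}s(z')$. Each pair $z\succ z'$ is seen from two triangles, so this is $\frac12\sum_{\ga\succ\ga'}\bn_\ga\cdot\bk_{\ga'}$. By \eqref{eq.side} and \eqref{eq.u}, the exponent is
\[
\frac12\sum_{\ga\succ\ga'}(\bn_\ga-2\delta_{\bar\ga})\cdot\bk_{\ga'}=u(s).\qedhere
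\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Theorem \ref{r.main} says that $\varphi_\D(D)=\psi(T_\D(D))$ for layered $D$. By Lemma \ref{r.span}, $\varphi_\D(\ooS)\subset\psi(\Ybl(\D))$. Both $\varphi_\D$ and $\psi$ are injective algebra homomorphisms, hence so is $\psi^{-1}\circ\varphi_\D$. By \eqref{eq.BW} it agrees with $\tr_q^\D$ on a spanning set.
\end{proof}

\section{Generalized marked surfaces}\label{sec.punct}

Fix a generalized marked surface $(\bar{\mathfrak S},\cP)$ with a triangulation $\La$.

\subsection{Associated marked surface}
We recall the construction of \cite[Section 8]{Le1}. For each interior marked point $p$, choose a small disk in a corner at $p$, bounded by a loop $c_p$ through $p$. Removing the open disks leaves a marked surface $\SM$ with the same algebra $\ooS$. Let $\D$ be a triangulation of $\SM$ containing $\La$. The triangle of $\D$ with side $c_p$ is called \emph{fake}.

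A triangle of $\La$ that contains $k$ disks is divided into $k$ fake triangles and one other. When the disks are shrunk to points, the fake triangles become bigons, and collapsing the bigons gives back $\La$. So the non-fake triangles of $\D$ correspond to the triangles of $\La$. The collapse also defines a map $\omega:\D\setminus\{c_p\}_p\to\La$, which has the same value on the two remaining sides of each fake triangle. For $\bk\in\BZ^{\mathring\La}$ let $\bk^\omega\in\BZ^\oD$ be $\bk\circ\omega$.

Let $\bar\sX(\D)$ be spanned by the $X^\bm$ with $\bm(c_p)=0$ for all $p$, and let $\pi:\sX(\D)\to\bar\sX(\D)$ be the linear projection that kills the other monomials. The maps of Theorem \ref{thm.3} are
\[
\bar\varphi_\D=\pi\circ\varphi_\D|_{\ooS},\qquad\bar\psi(y^\bk)=x^{\bk^\omega H}.
\]

\subsection{Proof of Theorem \ref{thm.3}}
Let $\tau$ be a fake triangle with counterclockwise sides $a,b,c_p$. Since $c_p$ lies in no other triangle,
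\begin{equation}\label{eq.cp}
(\bl H)(c_p)=\bl(b)-\bl(a)\qquad(\bl\in\BZ^\oD).
\end{equation}

\emph{Step 1.} On $\tau$, every vector $\bk^\omega$ restricts to a multiple of $\delta_a+\delta_b$, and $Q_\tau$ pairs two such multiples to zero. Hence the injective map $\bk\mapsto\bk^\omega$ preserves the pairings given by the face matrices. It also preserves balance. By Section \ref{sec.psi} and \eqref{eq.cp}, $\bar\psi$ is an injective algebra homomorphism $\Ybl(\La)\to\bar\sX(\D)$.

\emph{Step 2.} Let $D$ be layered for $\La$. Draw its arcs in the non-fake triangles of $\D$, and let the strands cross each fake triangle as parallel arcs from $a$ to $b$, keeping their order. Then $D$ is layered for $\D$, and Theorem \ref{r.main} gives $\varphi_\D(D)=\sum_sq^{u(s)}x^{\bk_sH}$.

By \eqref{eq.cp}, $(\bk_sH)(c_p)$ is the sum of $s_b-s_a$ over the arcs in $\tau$. For admissible $s$ each summand is non-negative. By Lemma \ref{r.span}, then, $\varphi_\D(\ooS)$ lies in the span of the monomials with no negative power of any $X_{c_p}$. On that span $\pi$ is multiplicative, so $\bar\varphi_\D$ is an algebra homomorphism.

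\emph{Step 3.} The term of $s$ survives $\pi$ exactly when $s_a=s_b$ for every arc in every fake triangle. These states correspond bijectively to the admissible states $\bar s$ of $D$ for $\La$, and $\bk_s=\bk_{\bar s}^\omega$. As in Step 1, the fake triangles contribute nothing to \eqref{eq.u}, so $u(s)=u(\bar s)$. Therefore
\[
\bar\varphi_\D(D)=\bar\psi(T_\La(D)).
\]
Lemma \ref{r.span} and \eqref{eq.BW} finish the proof. \qed

\begin{remark}
Equation \eqref{eq.BW} entered only in the last line of each proof. Without it, the argument shows that on every triangulated generalized marked surface, $D\mapsto T_\La(D)$ extends uniquely to an algebra homomorphism $\ooS\to\Ybl(\La)$. This constructs the quantum trace of links with no check of isotopy invariance. It does not construct the extension to stated tangles given in \cite{BW}.
\end{remark}

\appendix
\section{Proof of Theorem \ref{thm.2}}

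The calculation here is the standard one of quantum cluster theory, as in \cite[Appendix]{Le1}, and we claim no novelty for it. Put $Y^\bk=y^{2\bk}$. These monomials span the Chekhov--Fock algebra $\cY^{(2)}(\D)$. By Theorem \ref{r.Muller}, $\tS$ is the skew field of every $\sX(\D)$. With this identification $\tilde\psi_\D(Y_v)=X^{H_v}$, where $H_v$ is the row $v$ of $H$.

Any two triangulations are joined by flips \cite{FST}, and $\Theta_{\D\D'}$ is the composition of the isomorphisms attached to these flips. So it is enough to show $\tilde\psi_{\D'}=\tilde\psi_\D\circ\Theta_{\D\D'}$ for one flip. Let it replace the counterclockwise triangles $(a,b,c)$, $(a,d,e)$ by $(a^*,c,d)$, $(a^*,e,b)$.

For an inner edge $v\ne a$ write $Q(a,v)=\ve r$, with $\ve=\pm1$ and $r\in\{0,1,2\}$. Adjacent sides of the quadrilateral are different edges, as there are no interior vertices. Hence $v$ occurs exactly $r$ times among $b,c,d,e$: as $b$ or $d$ if $\ve=1$, and as $c$ or $e$ if $\ve=-1$. The coordinate change of \cite{CF,Liu} sends $Y_{a^*}$ to $Y_a^{-1}$ and $Y_v$ to $\prod_{j=1}^r(1+q^{4j-2}Y_a^\ve)^\ve\,Y_v$. Equivalently,
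\begin{equation}\label{eq.Theta}
\Theta_{\D\D'}(Y_v^\ve)=\sum_{j=0}^r C_{r,j}\,Y^{\ve(\delta_v+j\delta_a)},
\end{equation}
where $C_{2,1}=q^2+q^{-2}$ and the other $C_{r,j}$ are $1$.

Put $\bm_+=\delta_b+\delta_d-\delta_a$ and $\bm_-=\delta_c+\delta_e-\delta_a$, so that $\bm_+-\bm_-=H_a$. The quantum Ptolemy relation \cite[Section 7]{Mu} reads $a^*=X^{\bm_+}+X^{\bm_-}$. Lemma \ref{r.dual} gives $\bm_-P\bm_+^\dag=4$, whence
\[
(a^*)^r=\sum_{j=0}^rC_{r,j}\,X^{r\bm_{-\ve}+j\ve H_a}.
\]
Comparing the triangles before and after the flip, we find for the matrix $H'$ of $\D'$ that
\[
H'_{a^*}=-H_a,\qquad \ve H'_v=\bw+r\delta_{a^*},\quad\text{where }\bw=\ve H_v-r\bm_{-\ve}.
\]
The first identity settles the generator $Y_{a^*}$. The vector $\bw$ is supported on $\D\cap\D'$, so $X^\bw a^*=q^\lambda a^*X^\bw$ for some $\lambda$. The two monomials $X^{\bm_\pm}$ are linearly independent, so each satisfies this relation in place of $a^*$. Therefore
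\[
\tilde\psi_{\D'}(Y_v^\ve)=q^{-r\lambda/2}X^\bw(a^*)^r=\sum_{j=0}^rC_{r,j}\,X^{\ve(H_v+jH_a)},
\]
which is the image of \eqref{eq.Theta} under $\tilde\psi_\D$. \qed

\begin{remark}
The square root version now follows from Theorem \ref{thm.1}. Each balanced $\bn\in\{0,1\}^\oD$ is the intersection vector of a layered diagram $D$ with at most one arc per triangle, and $T_\D(D)$ is a non-zero element of $y^\bn\cY^{(2)}(\D)$. So $\Ybl(\D)\tY^{(2)}(\D)$ is spanned over $\tY^{(2)}(\D)$ by quantum traces. Its image in $\tS$ is thus spanned by $\ooS$ over the image of $\tY^{(2)}(\D)$, and does not depend on $\D$. For the same reason, $\tilde\psi_\D^{-1}\circ\tilde\psi_{\D'}$ is the only homomorphism between these algebras that extends $\Theta_{\D\D'}$ and intertwines the quantum traces. Hiatt's coordinate change \cite{Hi} has both properties \cite[Theorems 6 and 28]{BW}, so the two maps agree.
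\end{remark}

\end{document}
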